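\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnoname}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\PAR}{\mathsf{PAR}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Pointlike sets and quantum query complexity]{Pointlike sets and the quantum query complexity of regular promise problems}
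\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular promise problem is the task of telling two disjoint regular languages apart. Aaronson, Grier and Schaeffer conjectured that the quantum query complexity of such a problem is polylogarithmic, $\sqrt n$ up to polylogarithmic factors, or linear. We disprove this: for every rational $\alpha\in[1/2,1]$ there is a regular promise problem of complexity $\Theta(n^\alpha)$. We also prove that the complexity is either linear or $O(n^{1-\eps})$, with $\eps>0$ depending on the problem, and that one can decide which. The linear case is detected by the first round of the saturation procedure that computes aperiodic pointlike sets.
\end{abstract}

\maketitle

\section{Introduction}

The query complexity of a language is the number of letters of an input of length $n$ that an algorithm must inspect in order to decide membership. Aaronson, Grier and Schaeffer~\cite{AGS} determined it for quantum algorithms and regular languages. Apart from a dependence on $n$ modulo a constant, it is bounded, of order $\sqrt n$ up to polylogarithmic factors, or linear. The dividing line between the last two cases is algebraic. Star-free languages, which by Sch\"utzenberger's theorem~\cite{Sch65} are those recognized by finite aperiodic semigroups, can be decided with $\sqrt n\,(\log n)^{O(1)}$ queries. A nontrivial group, on the other hand, encodes a modular counting problem, and this needs linearly many queries.

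A \emph{regular promise problem} is a pair $P=(P_0,P_1)$ of disjoint regular languages. The input is promised to lie in $P_0\cup P_1$, and the algorithm must say in which of the two it lies. We write $Q_P(n)$ for the bounded-error quantum query complexity of this task on words of length $n$. Promises create new behavior: under the promise $0^*1^*$, finding the parity of the number of zeros is a binary search problem, of complexity $\Theta(\log n)$. In the concluding section of~\cite{AGS}, the authors make this observation and conjecture that the trichotomy otherwise survives. That is, the complexity of a regular promise problem should be $\mathrm{polylog}(n)$, $\sqrt n\cdot\mathrm{polylog}(n)$, or $\Theta(n)$.

Some related results are known. Intermediate exponents occur for context-free languages~\cite{AGS}. Amarilli, Labbe and Paperman~\cite{ALP26} recently studied regular promise problems for classical decision trees, under the name conditional membership.

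For a pair of languages, the role of the groups in the syntactic semigroup is taken by pointlike sets. Almeida~\cite{Almeida99} showed that two regular languages have a star-free separator exactly when certain pairs of elements of a finite semigroup $S$ fail to be pointlike. Henckell~\cite{Hen88} proved that pointlike sets are computable; later proofs were given by Henckell, Rhodes and Steinberg~\cite{HRS10} and by Place and Zeitoun~\cite{PZ16}. Van Gool and Steinberg~\cite{vGS} extended the theorem to all varieties determined by groups. In their formulation, one starts with the singletons of $S$ and saturates under products, subsets, and unions of groups whose elements are themselves subsets of $S$. The first round of this procedure uses the subgroups of $S$. Later rounds use groups that exist only in the power semigroup.

If there is a star-free separator, the algorithm of~\cite{AGS} applies. The conjecture would therefore be explained, in its upper range, if every pointlike pair needed linearly many queries. We show that this is true of the first round and of no other pair, and that the later rounds produce every rational exponent between $1/2$ and $1$.

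\begin{theoremnoname}
For every rational $\alpha\in[1/2,1]$ there is a regular promise problem $P$ with $Q_P(n)=\Theta(n^\alpha)$.

For an arbitrary regular promise problem $P$ one can compute $d\geq1$ and $\eps>0$ such that, on each residue class of $n$ modulo $d$, exactly one of the following holds, and one can decide which.
\begin{enumerate}
\item $Q_P(n)=O(\log n)$.
\item $Q_P(n)=\Omega(\sqrt n)$ and $Q_P(n)=O(n^{1-\eps})$.
\item $Q_P(n)=\Theta(n)$.
\end{enumerate}
\end{theoremnoname}

The first assertion refutes the conjecture. It also shows that $\eps$ must depend on $P$, and that no general gap theorem holds inside the interval $[1/2,1]$. The new parts of the theorem are this assertion and the gap between (2) and (3). The factorization condition that separates (1) from (2) occurs in~\cite{ALP26}, and we claim no novelty for that gap. We include a short proof of it to complete the picture.

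The proofs give a quantitative form to two ideas in~\cite{vGS}. The first is the passage from a group of subsets to its union. To exploit it, an adversary concatenates many blocks, and hides both the value of each block and the product of the subsets to which the blocks belong. The first goal calls for long blocks and the second for many blocks. Balancing the two yields an operation on exponents, and this operation generates all rationals. Nested parity conditions of this kind are the usual illustration that saturation has to be iterated; see~\cite{PZ16}. The second idea is the blowup operator, which goes back to~\cite{Hen88,HRS10} and enlarges an element by its orbit under a Sch\"utzenberger group. Our sublinear algorithm blows up elements of $S$, but never subsets. Its output therefore stays within the first round.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the facts that we use about semigroups and quantum algorithms. Section~\ref{sec:main} states the two main theorems and derives the result above from them. Section~\ref{sec:construction} constructs problems with intermediate exponents. Section~\ref{sec:first} treats the gap below $n$, and Section~\ref{sec:local} the gap below $\sqrt n$. The proofs are assembled in Section~\ref{sec:proof}.

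\section{Preliminaries}\label{sec:prelim}

\subsection*{Basics}
Our reference for finite semigroups is~\cite{RS09}. Let $S$ be a finite semigroup, and let $S^I$ be $S$ with a new identity $I$ adjoined. We regard $S$ also as an alphabet, and write $[w]\in S$ for the product of a word $w\in S^+$. The subsets of $S$ form a semigroup $2^S$ under $XY=\{xy\mid x\in X,\ y\in Y\}$. A family of subsets is \emph{downward closed} if it contains all subsets of its members.

Green's relations are denoted by $\sJ$, $\sR$, $\sL$ and $\sH$, and $R_x$, $L_x$ are the $\sR$-class and the $\sL$-class of $x$. The set $R_x\cap L_y$ is either empty or an $\sH$-class. Finite semigroups are stable: if $z\mathrel{\sJ}x$, then $z\in xS^I$ implies $z\in R_x$, and $z\in S^Ix$ implies $z\in L_x$.

The \emph{depth} $\delta(x)$ of $x\in S$ is the largest $j$ for which there is a chain $x=x_j<_{\sJ}\dots<_{\sJ}x_1$. The \emph{height} of $S$ is the largest depth of an element. If $z\in S^IxS^I$, then $\delta(z)\geq\delta(x)$, with equality only if $z\mathrel{\sJ}x$. Together with stability, this gives
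\begin{equation}\label{eq:depth}
z\in xS^I\cap S^Iy\ \text{ and }\ \delta(z)\leq\min(\delta(x),\delta(y))\quad\Longrightarrow\quad z\in R_x\cap L_y .
\end{equation}

\subsection*{Pointlike sets}
A set $X\subseteq S$ is \emph{pointlike} if, for every homomorphism $\psi$ from $S^+$ to a finite aperiodic semigroup, there are words $w_x$ ($x\in X$) with $[w_x]=x$ that all have the same image under $\psi$.

\begin{definition}
Let $\Sat_0(S)$ consist of the empty set and the singletons of $S$. Let $\Sat_{k+1}(S)$ be the least downward closed subsemigroup of $2^S$ that contains $\Sat_k(S)$, and contains $\bigcup\mathcal G$ for every subgroup $\mathcal G$ of $\Sat_k(S)$. Put $\Sat(S)=\bigcup_k\Sat_k(S)$.
\end{definition}

Thus $X\in\Sat_1(S)$ if and only if $X$ is contained in a product of singletons and subgroups of $S$. The following is Henckell's theorem~\cite{Hen88}, in the form given by~\cite[Thm.~3.2]{vGS} for the trivial variety of groups.

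\begin{theorem}\label{thm:henckell}
The pointlike subsets of $S$ are the members of $\Sat(S)$.
\end{theorem}

\subsection*{The Sch\"utzenberger group}
The Sch\"utzenberger group of an $\sH$-class $H$ acts transitively on $H$. It is induced by right multiplication by the elements of some subgroup $G$ of $S^I$; see~\cite[Lemma~2.6]{vGS}. Hence $H=xG$ for $x\in H$, where either $G=\{I\}$ or $G$ is a subgroup of $S$. This proves the next lemma, which is the form of blowup that we need.

\begin{lemma}\label{lem:blowup}
For all $x,y\in S$, the set $R_x\cap L_y$ belongs to $\Sat_1(S)$.
\end{lemma}

\subsection*{Query complexity}
Let $f$ be a function defined on a subset of $A^n$, where $A$ is a finite alphabet. We write $Q(f)$ for the least number of queries to the letters of the input with which a quantum algorithm computes $f$ with error at most $1/3$. The error can be reduced to any fixed constant at the cost of a constant factor, and we do so without comment. A promise problem $P=(P_0,P_1)$ gives, for each $n$, a partial function $P^{(n)}$ with value $b$ on $P_b\cap A^n$. We put $Q_P(n)=Q(P^{(n)})$.

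\begin{theorem}[\cite{AGS}]\label{thm:ags}
Membership in a fixed star-free language can be decided with $\sqrt n\,(\log n)^{O(1)}$ quantum queries.
\end{theorem}

\begin{lemma}\label{lem:search}
Suppose that we can query which of $N$ items are marked. Each of the following can be done with bounded error.
\begin{enumerate}
\item Find the first, or the last, marked item, or report that there is none, with $O(\sqrt N)$ queries.
\item Given $k\geq1$, list $k$ marked items, or all of them if there are fewer than $k$, with $O(\sqrt{Nk})$ queries.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is minimum finding~\cite{DH96}. If $j\geq1$ marked items remain unlisted, one of them can be found with $O(\sqrt{N/j})$ expected queries~\cite{BBHT}. The expected cost of completing the list in (2) is therefore $O(\sum_{j\leq k}\sqrt{N/j})=O(\sqrt{Nk})$. Stop when $k$ items have been listed or a large constant multiple of this budget has been spent, and apply Markov's inequality.
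\end{proof}

The next lemma is known. It allows us to run many subroutines without losing a logarithmic factor to error reduction.

\begin{lemma}\label{lem:sum}
Let $f_1,\dots,f_k$ have a common domain. The function $x\mapsto(f_1(x),\dots,f_k(x))$ has complexity $O(\sum_jQ(f_j))$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $T(f)$ be the least $T$ for which there are vectors $u_{x,i}$, $v_{x,i}$ with $\sum_i\|u_{x,i}\|^2\leq T$ and $\sum_i\|v_{x,i}\|^2\leq T$ for all inputs $x$, such that
\[
\sum_{i\,:\,x_i\neq y_i}\langle u_{x,i},v_{y,i}\rangle
\]
is $1$ when $f(x)\neq f(y)$ and $0$ otherwise. By~\cite{LMRSS}, $Q(f)=\Theta(T(f))$ with absolute constants. Take optimal vectors for each $f_j$. Tensor those belonging to $x$ with the standard basis vector indexed by $(f_1(x),\dots,f_{j-1}(x))$, and form the direct sum over $j$. The $j$th summand contributes $1$ if $j$ is the least index with $f_j(x)\neq f_j(y)$, and $0$ otherwise. Hence $T(f_1,\dots,f_k)\leq\sum_jT(f_j)$.
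\end{proof}

\subsection*{The adversary bound}
Let $f$ be a partial function on $A^n$ that takes both values $0$ and $1$, and no others. An \emph{adversary matrix} for $f$ is a nonzero matrix $\Gamma$ with nonnegative entries, whose rows are indexed by $f^{-1}(0)$ and whose columns are indexed by $f^{-1}(1)$. Let $\Gamma^{i}$ be obtained from $\Gamma$ by replacing the $(x,y)$ entry with $0$ whenever $x_i=y_i$. Using the operator norm, put
\[
\Adv(f)=\max_\Gamma\frac{\|\Gamma\|}{\max_i\|\Gamma^{i}\|}.
\]
Restricting the domain of $f$, or fixing some of its variables, cannot increase $\Adv(f)$.

\begin{theorem}[\cite{Amb02,BSS03}; see also~\cite{HLS07}]\label{thm:adv}
$Q(f)=\Omega(\Adv(f))$, with an absolute implied constant.
\end{theorem}

We need two standard tensor product constructions; compare the composition theorem of~\cite{HLS07}.

\begin{lemma}\label{lem:tensor}
Let $f_1,\dots,f_k$ be functions as above, on disjoint sets of variables.
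\begin{enumerate}
\item Let $f$ be defined on those inputs where all the $f_j$ are defined and agree, and let $f$ be their common value. Then $\Adv(f)\geq\min_j\Adv(f_j)$.
\item $\Adv(f_1\oplus\dots\oplus f_k)\geq\sum_j\Adv(f_j)$, where $\oplus$ is addition modulo $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose optimal matrices $\Gamma_j$, scaled so that $\max_i\|\Gamma_j^{i}\|=1$. Then $\|\Gamma_j\|=\Adv(f_j)$.

(1) Let $\Gamma=\Gamma_1\otimes\dots\otimes\Gamma_k$. If $i$ is a variable of $f_j$, then $\Gamma^{i}$ is the same product with $\Gamma_j^{i}$ in place of $\Gamma_j$. Hence $\|\Gamma\|/\|\Gamma^{i}\|\geq\|\Gamma_j\|$.

(2) For a matrix $B$, let $\widetilde B=\left(\begin{smallmatrix}0&B\\B^{T}&0\end{smallmatrix}\right)$. Its norm and its largest eigenvalue both equal $\|B\|$. The matrix
\[
\sum_j \mathrm{Id}\otimes\dots\otimes\widetilde{\Gamma_j}\otimes\dots\otimes\mathrm{Id}
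\]
is symmetric and nonnegative, and has nonzero entries only between inputs on which $f_1\oplus\dots\oplus f_k$ differs. So it equals $\widetilde\Gamma$ for an adversary matrix $\Gamma$. A tensor product of top eigenvectors shows that $\|\Gamma\|\geq\sum_j\|\Gamma_j\|$. If $i$ is a variable of $f_j$, only the $j$th summand has nonzero entries between inputs that differ at $i$. Thus $\|\Gamma^{i}\|=\|\Gamma_j^{i}\|\leq1$.
\end{proof}

\section{Classifying regular promise problems}\label{sec:main}

\subsection*{Statement of the main results}
Our first result concerns the exponents that can occur.

\begin{theorem}\label{thm:exponents}
For every rational $\alpha$ with $1/2\leq\alpha\leq1$, there is a regular promise problem $P$ with $Q_P(n)=\Theta(n^\alpha)$ for all large $n$.
\end{theorem}

The second is most conveniently stated for a finite semigroup $S$ with $S^2=S$. In such a semigroup every element is a product of $n$ elements, for every $n\geq1$. For distinct $s,t\in S$, let $P_{s,t}$ be the problem of distinguishing the words over $S$ with product $s$ from those with product $t$. We write $Q_{s,t}(n)$ for its complexity and $\Adv_{s,t}(n)$ for its adversary bound.

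\begin{definition}
Let $\Loc(S)$ be the least downward closed subsemigroup of $2^S$ that contains the singletons and the sets $eSe$ with $e$ idempotent.
\end{definition}

\begin{theorem}\label{thm:main}
Let $S$ be a finite semigroup of height $h$ with $S^2=S$. Then
\[
\Sat_1(S)\subseteq\Sat(S)\subseteq\Loc(S),
\]
and the following hold for distinct $s,t\in S$.
\begin{enumerate}
\item If $\{s,t\}\in\Sat_1(S)$, then $Q_{s,t}(n)=\Theta(n)$.
\item If $\{s,t\}\notin\Sat_1(S)$, then $Q_{s,t}(n)=O(n^{1-1/(2h-1)})$.
\item If $\{s,t\}\notin\Sat(S)$, then $Q_{s,t}(n)\leq\sqrt n\,(\log n)^{O(1)}$.
\item If $\{s,t\}\in\Loc(S)$, then $Q_{s,t}(n)=\Omega(\sqrt n)$.
\item If $\{s,t\}\notin\Loc(S)$, then $O(\log n)$ deterministic queries solve $P_{s,t}$.
\end{enumerate}
\end{theorem}

The implied constants depend on $S$. Both theorems are proved in Section~\ref{sec:proof}.

\subsection*{Applications}
Let $P$ be a regular promise problem over $A$. Choose a surjective homomorphism $\mu\colon A^*\to M$ onto a finite monoid, and sets $F_0,F_1\subseteq M$ with $P_b=\mu^{-1}(F_b)$. Choose $d\geq1$ such that $S=\mu(A^d)$ satisfies $S^2=S$. This is possible because $\mu(A)$ has an idempotent power in $2^M$; the semigroup $S$ is the stable semigroup of $\mu$, as in~\cite{Str94}. For $0\leq r<d$, call a pair $(s,t)\in S\times S$ \emph{$r$-critical} if some $z\in A^r$ satisfies $s\mu(z)\in F_0$ and $t\mu(z)\in F_1$. The two entries of a critical pair are distinct.

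\begin{lemma}\label{lem:reduction}
For $k\geq1$, the quantity $1+Q_P(dk+r)$ is within a constant factor of $1+\max Q_{s,t}(k)$. Here the maximum is over the $r$-critical pairs, and is $0$ if there are none.
\end{lemma}
\begin{proof}
Let $(s,t)$ be $r$-critical, with witness $z$. Represent each element of $S$ by a fixed word in $A^d$. Substituting these words and appending $z$ reduces $P_{s,t}$ at length $k$ to $P$ at length $dk+r$.

Conversely, given an input for $P$, read its suffix $z$ of length $r$. Regard the rest as a word $w\in S^k$, each letter of which costs $O(d)$ queries. Let $S_b=\{s\in S\mid s\mu(z)\in F_b\}$. Run the algorithm for $P_{s,t}$ on $w$ for every $(s,t)\in S_0\times S_1$. Answer $0$ if and only if some $s\in S_0$ is chosen over every $t\in S_1$. With high probability, $[w]$ is chosen in all the runs in which it takes part, and then the answer is correct.
\end{proof}

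The families $\Sat_1(S)$ and $\Loc(S)$ are computable. Hence Lemma~\ref{lem:reduction} and Theorem~\ref{thm:main} give the following, which together with Theorem~\ref{thm:exponents} is the theorem of the introduction.

\begin{corollary}\label{cor:trichotomy}
Let $h$ be the height of $S$, and let $n$ tend to infinity with $n\equiv r\pmod d$.
\begin{enumerate}
\item If no $r$-critical pair lies in $\Loc(S)$, then $Q_P(n)=O(\log n)$.
\item If some $r$-critical pair lies in $\Loc(S)$, but none in $\Sat_1(S)$, then $Q_P(n)$ is $\Omega(\sqrt n)$ and $O(n^{1-1/(2h-1)})$.
\item If some $r$-critical pair lies in $\Sat_1(S)$, then $Q_P(n)=\Theta(n)$.
\end{enumerate}
\end{corollary}

\begin{corollary}
As $P$ ranges over the regular promise problems, the closure of the set of numbers $\limsup_n\log(1+Q_P(n))/\log n$ is $\{0\}\cup[1/2,1]$.
\end{corollary}

The conjecture does hold when the promise itself is star-free, as it is in the binary search example.

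\begin{corollary}
If $P_0\cup P_1$ is star-free, then in case \textup{(2)} of Corollary~\ref{cor:trichotomy} we have $Q_P(n)\leq\sqrt n\,(\log n)^{O(1)}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}(3), it suffices to show that if an $r$-critical pair $(s,t)$ is pointlike, then some $r$-critical pair lies in $\Sat_1(S)$. Let $z$ be a witness for $(s,t)$. Define a congruence on $S$ by putting $x\equiv y$ if
\[
axb\mu(z)\in F_0\iff ayb\mu(z)\in F_0\qquad\text{for all }a,b\in S^I.
\]
Since $s\not\equiv t$ and $\{s,t\}$ is pointlike, $S/{\equiv}$ is not aperiodic. Subgroups lift along surjective homomorphisms of finite semigroups. So there are elements $g,g'$ of a subgroup $G$ of $S$, and $a,b\in S^I$, with $agb\mu(z)\in F_0$ and $ag'b\mu(z)\notin F_0$. The syntactic monoid of $P_0\cup P_1$ is an aperiodic quotient of $M$, so it identifies $g$ with $g'$. Therefore $ag'b\mu(z)\in F_1$. The pair $(agb,ag'b)$ is $r$-critical and is contained in $aGb$.
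\end{proof}

\section{Construction of problems with intermediate exponents}\label{sec:construction}

We say that a promise problem $P$ \emph{has exponent $\alpha$} if
\[
Q_P(n)=O(n^\alpha)\quad\text{and}\quad\Adv(P^{(n)})=\Omega(n^\alpha)
\]
for all large $n$. By Theorem~\ref{thm:adv}, this implies $Q_P(n)=\Theta(n^\alpha)$.

Let $\PAR$ and $\OR$ be the regular problems over $\{0,1\}$ given by the parity and the disjunction of the letters. The problem $\PAR$ has exponent $1$, by Lemma~\ref{lem:tensor}(2) applied to single bits. The problem $\OR$ has exponent $1/2$. The upper bound is Lemma~\ref{lem:search}, and the lower bound comes from the all-ones matrix between $0^n$ and the $n$ words with a single $1$.

\subsection*{An operation on promise problems}

\begin{definition}
Let $P$ and $R$ be promise problems over $A$ and $B$. We define a promise problem $P\star R$ over $(A\times B)\cup\{\#\}$, where $\#$ is a new letter. Consider a word
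\[
u_1\#u_2\#\cdots u_k\#\qquad(k\geq1,\ u_j\in(A\times B)^*).
\]
We call the $u_j$ its \emph{blocks}, and write $x_j\in A^*$ and $y_j\in B^*$ for the two tracks of $u_j$. The word belongs to $(P\star R)_b$ if
\begin{enumerate}[label=(\roman*)]
\item $x_j\in P_b$ for every $j$, and
\item there are bits $c_j$ with $y_j\in R_{c_j}$ for every $j$, and $c_1\oplus\dots\oplus c_k=b$.
\end{enumerate}
No other words belong to $(P\star R)_b$.
\end{definition}

The two languages are disjoint by (i), and they are regular if $P$ and $R$ are. The answer $b$ can be found in two ways: by solving $P$ in any one block, or by solving $R$ in all the blocks.

\begin{example}
We explain how $\PAR\star\OR$ arises from saturation. Let $\xi_b$ be the value, in the syntactic semigroup of the pair of languages, of a word $u\#$ whose first track has parity $b$ and whose second track is nonzero. The set $X=\{\xi_0,\xi_1\}$ appears in the first round, because its elements differ by a parity. The large powers of $X$ form a cyclic group of subsets. Its even members contain the values $\xi_0^{2k}$ of instances with answer $0$, and its odd members contain the values $\xi_1^{2k+1}$ of instances with answer $1$. The two answers are merged when the second round takes the union of this group. The next proposition shows that the complexity of $\PAR\star\OR$ is $\Theta(n^{2/3})$.
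\end{example}

\subsection*{The exponent of $P\star R$}

\begin{proposition}\label{prop:star}
Let $1/2\leq\gamma\leq\alpha\leq1$. If $P$ has exponent $\alpha$ and $R$ has exponent $\gamma$, then $P\star R$ has exponent $\alpha/(1+\alpha-\gamma)$.
\end{proposition}
\begin{proof}
Put $m=n^{1/(1+\alpha-\gamma)}$ and $k=\lceil n/m\rceil$. Then $n^{2/3}\leq m\leq n$ and $n\leq km\leq2n$. Since $nm^{\gamma-1}=m^\alpha$, we have
\begin{equation}\label{eq:balance}
km^\gamma=\Theta(m^\alpha).
\end{equation}
We must prove an upper bound and an adversary bound of order $m^\alpha$.

\emph{Upper bound.} Use Lemma~\ref{lem:search}(2) to list $k$ occurrences of $\#$, or all of them if there are fewer. This takes $O(\sqrt{nk})$ queries, and $\sqrt{nk}\leq k\sqrt m\leq km^\gamma$.

Suppose first that fewer than $k$ occurrences are listed. Then we know the positions of all the blocks. By Lemma~\ref{lem:sum}, all the bits $c_j$ can be computed with $O(\sum_j|u_j|^\gamma)$ queries. As there are fewer than $k$ blocks, concavity gives
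\[
\sum_j|u_j|^\gamma\leq k^{1-\gamma}n^\gamma\leq km^\gamma .
\]
We output the sum of the $c_j$ modulo $2$.

Suppose instead that positions $p_1<\dots<p_k$ are listed, and put $p_0=0$. For some $j$ we have $p_{j+1}-p_j\leq n/k\leq m$. By Lemma~\ref{lem:search}(1), the first $\#$ after position $p_j$ can be found with $O(\sqrt m)$ queries. This locates a whole block of length less than $m$. We solve $P$ on its first track with $O(m^\alpha)$ queries and output the result.

By~\eqref{eq:balance}, the total cost is $O(m^\alpha)$ in both cases.

\emph{Lower bound.} Choose block lengths $\ell_1,\dots,\ell_k$ that differ by at most $1$ and satisfy $\sum_j(\ell_j+1)=n$. Then $\ell_j=\Theta(m)$. Restrict to the inputs with these block lengths, and for the moment regard the two tracks of each position as separate variables. The restricted problem is obtained by the construction in Lemma~\ref{lem:tensor}(1) from the $k+1$ functions
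\[
P^{(\ell_1)}(x_1),\ \dots,\ P^{(\ell_k)}(x_k),\qquad R^{(\ell_1)}(y_1)\oplus\dots\oplus R^{(\ell_k)}(y_k).
\]
The first $k$ of these have adversary bound $\Omega(m^\alpha)$. By Lemma~\ref{lem:tensor}(2), the last has adversary bound $\Omega(km^\gamma)$. By~\eqref{eq:balance}, we obtain a matrix $\Gamma$ whose ratio is $\Omega(m^\alpha)$.

Finally, let $i'$ and $i''$ be the two variables at position $i$. Entrywise, $0\leq\Gamma^{i}\leq\Gamma^{i'}+\Gamma^{i''}$, and so $\|\Gamma^{i}\|\leq\|\Gamma^{i'}\|+\|\Gamma^{i''}\|$. Merging the tracks therefore loses a factor of at most $2$.
\end{proof}

\section{Linear complexity is confined to the first round}\label{sec:first}

In this section and the next, $S$ is a finite semigroup with $S^2=S$.

\subsection*{Lower bounds}
Hardness passes from subsets of $S$ to their products.

\begin{lemma}\label{lem:product}
Let $Y_1,\dots,Y_r\subseteq S$ and $\beta>0$. Suppose that $\Adv_{x,y}(n)=\Omega(n^\beta)$ whenever $x,y$ are distinct elements of the same $Y_i$. Then $\Adv_{s,t}(n)=\Omega(n^\beta)$ for all distinct $s,t\in Y_1\cdots Y_r$.
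\end{lemma}
\begin{proof}
Write $s=s_1\cdots s_r$ and $t=t_1\cdots t_r$ with $s_i,t_i\in Y_i$. Divide the input into $r$ intervals of length at least $\lfloor n/r\rfloor$. If $s_i=t_i$, fill the $i$th interval with a fixed word of product $s_i$. On each remaining interval, of which there is at least one, consider $P_{s_i,t_i}$. The inputs on which these problems are all defined and agree form a restriction of $P_{s,t}$. Apply Lemma~\ref{lem:tensor}(1).
\end{proof}

\begin{proposition}\label{prop:linear}
If $s\neq t$ and $\{s,t\}\in\Sat_1(S)$, then $\Adv_{s,t}(n)=\Omega(n)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:product}, we may assume that $s$ and $t$ lie in a subgroup $G$. Restrict to words in $G^n$. Let $\Gamma$ have entry $1$ at $(x,y)$ if $[x]=s$, $[y]=t$, and the words differ in exactly one position, and entry $0$ otherwise. At each position of a word with product $s$, exactly one replacement changes the product to $t$, and the same holds with $s$ and $t$ exchanged. Thus each $\Gamma^{i}$ is a permutation matrix, while all row and column sums of $\Gamma$ equal $n$. The ratio is $n$.
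\end{proof}

\subsection*{The algorithm}
We now compute, with a sublinear number of queries, a member of $\Sat_1(S)$ that contains the product of the input. The induction is on the depth of this product. An upper bound on the depth serves as a promise, so the algorithm does not have to verify that a long factor stays in a given $\sJ$-class.

\begin{proposition}\label{prop:algorithm}
For every $j\geq1$ there is a function $\Phi_j\colon S^+\to\Sat_1(S)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $[w]\in\Phi_j(w)$ whenever $\delta([w])\leq j$;
\item on words of length $n$, the quantum query complexity of $\Phi_j$ is $O(n^{1-1/(2j-1)})$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $w=w_1\cdots w_n$, put $\Phi_1(w)=R_{w_1}\cap L_{w_n}$. This belongs to $\Sat_1(S)$ by Lemma~\ref{lem:blowup}, and it can be computed with two queries. Property (i) follows from~\eqref{eq:depth}.

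Let $j\geq2$, and assume that $\Phi_{j-1}$ has been constructed. Given $w$ of length $n$, put
\[
m=\bigl\lceil n^{(2j-3)/(2j-1)}\bigr\rceil,\qquad k=\lceil n/m\rceil .
\]
Write $w=u_1\cdots u_k$, where $u_1,\dots,u_{k-1}$ have length $m$ and $1\leq|u_k|\leq m$. Call $u_i$ \emph{deep} if $\delta([u_i])\geq j$, and put $X_i=\Phi_{j-1}(u_i)$. If no $u_i$ is deep, define
\[
\Phi_j(w)=X_1\cdots X_k .
\]
Otherwise, let $u_a$ and $u_b$ be the first and the last deep factor, and define
\[
\Phi_j(w)=X_1\cdots X_{a-1}\,\bigl(R_{[u_a]}\cap L_{[u_b]}\bigr)\,X_{b+1}\cdots X_k .
\]
In both cases $\Phi_j(w)\in\Sat_1(S)$, by Lemma~\ref{lem:blowup} and closure under products.

(i) If $u_i$ is not deep, then $[u_i]\in X_i$ by induction. This settles the first case. In the second case, suppose that $\delta([w])\leq j$, and put $z=[u_a\cdots u_b]$. Then
\[
\delta(z)\leq\delta([w])\leq j\leq\min\bigl(\delta([u_a]),\delta([u_b])\bigr).
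\]
By~\eqref{eq:depth}, $z\in R_{[u_a]}\cap L_{[u_b]}$. None of the factors before $u_a$ or after $u_b$ is deep, so $[w]\in\Phi_j(w)$.

(ii) We can decide exactly whether $u_i$ is deep by reading it. By Lemma~\ref{lem:search}(1), we can therefore find $a$ and $b$, or learn that no factor is deep, with $O(m\sqrt k)$ queries. Reading $u_a$ and $u_b$ takes at most $2m$ more. By induction and Lemma~\ref{lem:sum}, all the sets $X_i$ can be computed with $O(km^{1-1/(2j-3)})$ queries. Since $k\leq2n/m$, the total is
\[
O\bigl(\sqrt{nm}+nm^{-1/(2j-3)}\bigr)=O\bigl(n^{1-1/(2j-1)}\bigr).\qedhere
\]
\end{proof}

\section{Local submonoids and the gap below $\sqrt n$}\label{sec:local}

Every $s\in S$ is a product of $|S|+1$ elements. Two prefixes of such a product have the same value, so an idempotent can be inserted without changing the product. We may therefore fix a factorization $s=aeb$ with $a,b\in S$ and $e$ idempotent. Put
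\[
Y_s=a(eSe)b\in\Loc(S).
\]
This set contains the product of every word that begins and ends with the letter $s$, including the one-letter word $s$.

\begin{lemma}\label{lem:inclusion}
$\Sat(S)\subseteq\Loc(S)$.
\end{lemma}
\begin{proof}
It suffices to show that $\bigcup\mathcal G\in\Loc(S)$ for each subgroup $\mathcal G$ of $\Loc(S)$. The identity $E$ of $\mathcal G$ is contained in a product of singletons and sets $eSe$. Since $\{s\}\subseteq Y_s$ and $eSe=\{e\}(eSe)\{e\}$, we have $E\subseteq Z(eSe)Z'$ for some idempotent $e$ and some $Z,Z'\in\Loc(S)$. Every $X\in\mathcal G$ then satisfies
\[
X=EXE\subseteq Z(eSe)Z'\,S\,Z(eSe)Z'\subseteq Z(eSe)Z'.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sqrt}
If $s\neq t$ and $\{s,t\}\in\Loc(S)$, then $\Adv_{s,t}(n)=\Omega(\sqrt n)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:product}, we may assume that $s,t\in eSe$. Restrict to the words $e^{i-1}se^{n-i}$ and $e^{i-1}te^{n-i}$ with $1\leq i\leq n$. Their products are $s$ and $t$, respectively. Let $\Gamma$ be the all-ones matrix. If $s=e$ or $t=e$, this is the matrix used for $\OR$, up to transposition, and the ratio is $\sqrt n$. Otherwise $\|\Gamma\|=n$, and each $\Gamma^{i}$ is supported on one row and one column. Then $\|\Gamma^{i}\|\leq2\sqrt n$.
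\end{proof}

\begin{proposition}\label{prop:log}
Given $w\in S^n$, a deterministic algorithm can find a set in $\Loc(S)$ containing $[w]$ with $O(\log n)$ queries.
\end{proposition}
\begin{proof}
The algorithm constructs positions $1=i_1<\dots<i_k$ carrying distinct letters. For each $j\leq k$ it also knows a set $X_j$ containing the product of the letters before position $i_j$. Here $X_1=\{I\}$, and $X_j\in\Loc(S)$ for $j>1$. It starts with $k=1$.

Let $C=\{w_{i_1},\dots,w_{i_k}\}$. If $w_n\in C$, say $w_n=w_{i_j}$, the algorithm outputs $X_jY_{w_n}$, which contains $[w]$. Otherwise $w_{i_k}\in C$ and $w_n\notin C$. Binary search then finds a position $p$ with $i_k\leq p<n$, $w_p\in C$ and $w_{p+1}\notin C$. Let $w_p=w_{i_j}$. The factor from position $i_j$ to position $p$ has its product in $Y_{w_p}$. So we may put $i_{k+1}=p+1$ and $X_{k+1}=X_jY_{w_p}$, and repeat. Each repetition adds a letter to $C$, so there are at most $|S|$ binary searches.
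\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
We show, by induction on $q$, that every fraction $p/q\in[1/2,1]$ is the exponent of a regular promise problem in the sense of Section~\ref{sec:construction}. The values $1/2$ and $1$ are given by $\OR$ and $\PAR$.

Suppose that $2/3\leq p/q<1$. Then $\gamma=(2p-q)/p$ lies in $[1/2,1)$, and its denominator $p$ is less than $q$. By induction, some regular problem $R$ has exponent $\gamma$. By Proposition~\ref{prop:star}, $\PAR\star R$ has exponent $1/(2-\gamma)=p/q$.

Suppose that $1/2<p/q<2/3$. Then $\alpha=p/(2q-2p)$ lies in $(1/2,1)$, and its denominator $2q-2p$ is less than $q$. By induction, some regular problem $P$ has exponent $\alpha$. By Proposition~\ref{prop:star}, $P\star\OR$ has exponent $\alpha/(1/2+\alpha)=p/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
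The first inclusion holds by definition, and the second is Lemma~\ref{lem:inclusion}. Items (1) and (4) follow from Propositions~\ref{prop:linear} and~\ref{prop:sqrt} together with Theorem~\ref{thm:adv}.

For (2), compute the set $\Phi_h(w)$ of Proposition~\ref{prop:algorithm}. It contains $[w]$, since every element has depth at most $h$. It does not contain both $s$ and $t$, since $\Sat_1(S)$ is downward closed. Hence it determines the answer. Item (5) follows in the same way from Proposition~\ref{prop:log}.

For (3), Theorem~\ref{thm:henckell} provides a homomorphism $\psi$ from $S^+$ to a finite aperiodic semigroup under which no word with product $s$ has the same image as a word with product $t$. The language $\psi^{-1}(\{\psi(w)\mid[w]=s\})$ is star-free. It contains all words with product $s$ and none with product $t$. Apply Theorem~\ref{thm:ags}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} determines $Q_{s,t}(n)$ up to polylogarithmic factors unless $\{s,t\}$ lies in $\Sat(S)\setminus\Sat_1(S)$. In particular, every exponent strictly between $1/2$ and $1$ comes from a pointlike pair that needs at least two rounds of saturation. For a general pair of this kind we have proved only the bounds (2) and (4). We do not know whether $\log Q_{s,t}(n)/\log n$ always converges, or whether its limit must be rational and computable.
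\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS}
S.~Aaronson, D.~Grier, and L.~Schaeffer, \emph{A quantum query complexity trichotomy for regular languages}, 60th IEEE Symposium on Foundations of Computer Science, 2019, pp.~942--965; arXiv:1812.04219.

\bibitem{Almeida99}
J.~Almeida, \emph{Some algorithmic problems for pseudovarieties}, Publ. Math. Debrecen \textbf{54} (1999), suppl., 531--552.

\bibitem{ALP26}
A.~Amarilli, S.~F. Labbe, and C.~Paperman, \emph{Conditional membership in regular languages}, preprint (2026), arXiv:2610.16610.

\bibitem{Amb02}
A.~Ambainis, \emph{Quantum lower bounds by quantum arguments}, J. Comput. System Sci. \textbf{64} (2002), 750--767.

\bibitem{BSS03}
H.~Barnum, M.~Saks, and M.~Szegedy, \emph{Quantum query complexity and semi-definite programming}, 18th IEEE Conference on Computational Complexity, 2003, pp.~179--193.

\bibitem{BBHT}
M.~Boyer, G.~Brassard, P.~H{\o}yer, and A.~Tapp, \emph{Tight bounds on quantum searching}, Fortschr. Phys. \textbf{46} (1998), 493--505.

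\bibitem{DH96}
C.~D\"urr and P.~H{\o}yer, \emph{A quantum algorithm for finding the minimum}, preprint (1996), arXiv:quant-ph/9607014.

\bibitem{vGS}
S.~J. van Gool and B.~Steinberg, \emph{Pointlike sets for varieties determined by groups}, Adv. Math. \textbf{348} (2019), 18--50. Numbering refers to the January 2018 version, arXiv:1801.04638.

\bibitem{Hen88}
K.~Henckell, \emph{Pointlike sets: the finest aperiodic cover of a finite semigroup}, J. Pure Appl. Algebra \textbf{55} (1988), 85--126.

\bibitem{HRS10}
K.~Henckell, J.~Rhodes, and B.~Steinberg, \emph{Aperiodic pointlikes and beyond}, Internat. J. Algebra Comput. \textbf{20} (2010), 287--305.

\bibitem{HLS07}
P.~H{\o}yer, T.~Lee, and R.~\v{S}palek, \emph{Negative weights make adversaries stronger}, 39th ACM Symposium on Theory of Computing, 2007, pp.~526--535.

\bibitem{LMRSS}
T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek, and M.~Szegedy, \emph{Quantum query complexity of state conversion}, 52nd IEEE Symposium on Foundations of Computer Science, 2011, pp.~344--353.

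\bibitem{PZ16}
T.~Place and M.~Zeitoun, \emph{Separating regular languages with first-order logic}, Log. Methods Comput. Sci. \textbf{12} (2016), no.~1:5, 1--30.

\bibitem{RS09}
J.~Rhodes and B.~Steinberg, \emph{The q-theory of finite semigroups}, Springer, 2009.

\bibitem{Sch65}
M.~P. Sch\"utzenberger, \emph{On finite monoids having only trivial subgroups}, Information and Control \textbf{8} (1965), 190--194.

\bibitem{Str94}
H.~Straubing, \emph{Finite automata, formal logic, and circuit complexity}, Birkh\"auser, 1994.

\end{thebibliography}

\end{document}
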